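\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cory}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\bS}{\mathbb S}
\newcommand{\bO}{\mathbb O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\vol}{vol}
\newcommand{\rmk}{\medskip\noindent{\bf Remark:} }

\begin{document}
\title{THE DIMENSION OF LOCALLY SCALING FRACTALS: A PROOF BY VOLUME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Veerman and Jonker proved that the Hausdorff dimension of the invariant set
of a compact family of contractions is lower semi-continuous, in the
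$C^1$-topology, at every semi-conformal family. Under the open set condition
they obtained continuity. We give a short, self-contained proof which keeps
track of two numbers for each map: its Lipschitz constant and its least
Jacobian. The proof does not need H\"older continuous derivatives, and it
allows a weaker open set condition. An example shows that in the continuity
statement the number of maps must not be allowed to grow, an assumption that
is tacit in the original proof.
\end{abstract}

\section{Introduction}

Let $I$ be the open unit ball of $\R^n$. A compact family $\cF$ of
contracting $C^1$ embeddings of $\bar I$ into itself will be called a
\emph{system}. It determines a unique nonempty compact set
$\Lambda=\Lambda(\cF)$ with
\[
\Lambda=\bigcup_{f\in\cF}f(\Lambda).
\]
The family may be infinite, and the pieces $f(\Lambda)$ may overlap in any
way. We write $\Hdim(\cF)$ for the Hausdorff dimension of $\Lambda(\cF)$ and
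$d_c(\cF)$ for its limit capacity. These are functions on the space $\bG$ of
all systems, whose $C^1$-topology is described in Section~\ref{definitions}.
Their behavior depends on the following two conditions.

\begin{defn}
A system $\cF$ is semi-conformal, written $\cF\in\bS$, if $Q(k)/k\to0$, where
\[
Q(k)=\max\bigl\{\ln\bigl(\|Du(x)\|\,\|Du(x)^{-1}\|\bigr):\
u=f_1\cdots f_k,\ f_i\in\cF,\ x\in\bar I\bigr\}.
\]
\end{defn}

\begin{defn}\label{osc}
A system $\cF$ satisfies the open set condition, written $\cF\in\bO$, if it
is finite and, for some nonempty open $V\subset I$, the sets $f(V)$,
$f\in\cF$, are pairwise disjoint subsets of $V$.
\end{defn}

We prove the main theorem of Veerman and Jonker \cite{VJ} in the following
form.

\begin{theo}\label{main}
Let $\cF\in\bS$ and $\epsilon>0$. For every system $\cG$ in some neighborhood
of $\cF$ the following hold.\\
i) $\Hdim(\cG)\ge d_c(\cF)-\epsilon$.\\
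ii) If $\cF\in\bO$ and $\#\cG\le\#\cF$, then
$d_c(\cG)\le\Hdim(\cF)+\epsilon$.
\end{theo}

Since $\Hdim\le d_c$ always, and since $\cG=\cF$ is allowed in i), we obtain
at once:

\begin{cory}\label{cor}
On $\bS$ we have $\Hdim=d_c$. The function $\Hdim:\bG\to\R$ is lower
semi-continuous at each point of $\bS$. Its restriction to the systems with a
given number of maps is continuous at each such system in $\bS\cap\bO$.
\end{cory}

These are Theorem~1.7 and Corollary~1.8 of \cite{VJ}, in the sharper form of
Theorems~5.7 and~5.8 there, where the perturbed system need not be
semi-conformal. The condition on the number of maps is a necessary correction,
discussed below. The other hypotheses are weaker than in \cite{VJ}. The
derivatives need only be continuous, and the perturbed system need not satisfy
any separation condition. Also, \cite{VJ} asks for an open set with disjoint
images that \emph{contains} $\Lambda$. This implies Definition~\ref{osc} (take
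for $V$ a small $\delta$-neighborhood of $\Lambda$), but it forbids the pieces
to touch.

The proof in \cite{VJ} estimates the distortion of long products of matrices.
It converts this into information on diameters by a mean value theorem, builds
covers by induction, and applies a quoted dimension bound for separated
systems. Parts of the theorem have since been proved in related settings. Feng
and Hu \cite{FH} obtain $\Hdim=d_c$ for finite weakly conformal $C^1$ systems,
working with two-sided estimates for distances. Wang, Wang, Cao and Zhao
\cite{WWCZ} prove continuity of the dimension at average conformal hyperbolic
sets by showing, after Palis and Viana \cite{PV}, that the conjugacies are
H\"older with exponent near one. For similarities, lower semi-continuity
follows by passing to separated subsystems; see for instance \cite{SX}.

The simplification offered here is that the contraction of distances never has
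to be bounded from below. It is enough that a piece of diameter less than $2r$
has volume at least a constant times $r^{n+\epsilon}$. Volume is governed by
the Jacobian, a scalar that is multiplied under composition, so the
one-dimensional distortion argument applies unchanged
(Lemma~\ref{distortion}). A count of volumes then gives the dimension
(Lemma~\ref{count}). Each half of the theorem follows directly from these two
lemmas.

The ingredients are not new. The volume count is that of Moran \cite{Mo} and
Hutchinson \cite{Hu}. Turning a packing into a separated subsystem is
Falconer's idea \cite{Fa}, and perturbing that subsystem is the strategy of
\cite{VJ}. Sublinear distortion for $C^1$ maps is standard (see \cite{Ru}).
The Jacobian is used as a substitute for the conformal derivative in the
average conformal theory \cite{BCH,WWCZ}, and volumes of pieces are used for
non-conformal dimension bounds in \cite{Sa}. Our contribution is the
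observation that the Jacobian and the volume count together carry the whole
proof.

The following example explains the condition $\#\cG\le\#\cF$. In the plane,
for $0<t<1/3$, let
\begin{align*}
\cF&=\{x\mapsto x/3+(a,0):\ a\in\{0,1/3\}\},\\
\cG_t&=\{x\mapsto x/3+(a,b):\ a\in\{0,1/3\},\ b\in\{0,t\}\}.
\end{align*}
Both systems are conformal. Both satisfy the open set condition with
$V=(-\frac1{12},\frac7{12})\times(-\frac t4,\frac{7t}4)$, and they do so in the
sense of \cite{VJ} as well, because $V$ contains both invariant sets. Their
distance is $t$. But $\Hdim(\cF)=\ln2/\ln3$ and $\Hdim(\cG_t)=\ln4/\ln3$, by
Lemma~\ref{count} with $r=1/3$ and $\epsilon=0$. Thus the continuity assertion
of \cite{VJ} is false if it is read as allowing one map to split into two. Its
proof tacitly excludes this, at the step where the covers for nearby systems
are taken to have equally many members. (Our numbering and comments refer to
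the 1997 preprint. We have not compared the journal version \cite{JV}.)

Finally we recall the two dimensions of a compact set $X$, writing $|U|$ for
the diameter of $U$. The Hausdorff dimension is the infimum of those $t>0$ for
which $X$ has countable covers $\{U_j\}$ with $\sum|U_j|^t$ arbitrarily small.
The limit capacity is $\limsup_{\delta\to0}\ln\nu_X(\delta)/\ln(1/\delta)$,
where $\nu_X(\delta)$ is the least number of closed $\delta$-balls that
cover~$X$.

\section{Definitions}\label{definitions}

For a $C^1$ map $f:\bar I\to\bar I$ put
\[
L(f)=\max_{x\in\bar I}\|Df(x)\|,\qquad J(f)=\min_{x\in\bar I}|\det Df(x)|.
\]
As $\bar I$ is convex, $L(f)$ is the Lipschitz constant of $f$.

\begin{defn}
Let $\cD$ be the set of injective $C^1$ maps $f:\bar I\to\bar I$ with $L(f)<1$
and $J(f)>0$, with the metric
$\max_x(|f(x)-g(x)|+\|Df(x)-Dg(x)\|)$. A system is a nonempty compact subset
of $\cD$. The space $\bG$ of systems carries the associated Hausdorff metric.
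\end{defn}

The space $\bG^1$ of \cite{VJ} is a metric subspace of $\bG$. The functions
$L$ and $J$ are continuous on $\cD$. So is composition, because each $Df$ is
uniformly continuous. By the chain rule and the change of variables formula,
for $f,g\in\cD$ and open $V\subset I$,
\begin{equation}\label{rules}
L(fg)\le L(f)L(g),\quad J(fg)\ge J(f)J(g),\quad \vol f(V)\ge J(f)\vol V.
\end{equation}

A \emph{word} is a finite sequence $w=(f_1,\dots,f_k)$ in $\cF$, and $f_w$
denotes the composition $f_1\cdots f_k$. The empty composition is the
identity. The map $A\mapsto\bigcup_{f\in\cF}f(A)$ is a contraction on the
nonempty compact subsets of $\bar I$, and $\Lambda(\cF)$ is its fixed point,
as in \cite{Hu}. We use three elementary facts.

\begin{itemize}
\item[(a)] If $\cH$ is a finite system of compositions of members of $\cF$,
then $\Lambda(\cH)\subset\Lambda(\cF)$. Indeed, $\cH$ maps $\Lambda(\cF)$ into
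itself.
\item[(b)] If every infinite sequence in $\cF$ begins with a word of the set
$W$, then $\Lambda=\bigcup_{w\in W}f_w(\Lambda)$. Indeed, for $x\in\Lambda$
the fixed point equation gives a sequence with $x\in f_1\cdots f_k(\Lambda)$
for all $k$.
\item[(c)] If $\cF\in\bO$ and neither of the words $v,w$ begins with the
other, then $f_v(V)$ and $f_w(V)$ are disjoint subsets of $V$. To see this,
cancel their common beginning by injectivity.
\end{itemize}

\rmk The other result of \cite{VJ}, the upper semi-continuity of
$\vol\Lambda(\cF)$, is independent of the main theorem and already has a short
proof. The fixed point of a contraction depends continuously on the
contraction, and the volume of the $\delta$-neighborhood of a compact set
decreases to the volume of the set as $\delta\to0$.

\section{The Distortion Estimate}

We stop each composition as soon as its Lipschitz constant falls below $r$,
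and show that its Jacobian is then not much smaller than $r^n$. Fix a system
$\cF$ and put $\lambda=\max_{f\in\cF}L(f)<1$.

\begin{defn}
For $0<r<1$, let $W_r$ be the set of words $(f_1,\dots,f_{k+1})$, $k\ge0$,
with
\[
L(f_1\cdots f_{k+1})<r\le L(f_1\cdots f_k).
\]
\end{defn}

Along an infinite sequence in $\cF$, the numbers
$L(f_1\cdots f_k)\le\lambda^k$ decrease from $1$ to $0$. So every infinite
sequence begins with exactly one word of $W_r$, and the words of $W_r$ have
bounded length.

\begin{lem}\label{distortion}
Let $\cF\in\bS$ and $\epsilon>0$. If $r$ is small enough, then
$J(f_w)>r^{n+\epsilon}$ for all $w\in W_r$.
\end{lem}

\begin{proof}
The function $\ln|\det Df(x)|$ is continuous on the compact set
$\cF\times\bar I$. It therefore has a bounded, nondecreasing modulus of
continuity $\omega$ in $x$, the same for all $f\in\cF$. Since
$\omega(2\lambda^j)\to0$, we have
\[
E(k):=\sum_{j=0}^{k-1}\omega(2\lambda^j)=o(k).
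\]

Let $w=(f_1,\dots,f_{k+1})\in W_r$ and $u=f_1\cdots f_k$, so that
$r\le L(u)\le\lambda^k$. Choose $x$ with $|\det Du(x)|=J(u)$ and $y$ with
$\|Du(y)\|=L(u)$. After $j$ of the factors of $u$ have been applied, the
images of $x$ and $y$ are at most $2\lambda^j$ apart. The chain rule gives
\[
J(u)\ge e^{-E(k)}|\det Du(y)|.
\]
The largest singular value of $Du(y)$ is at least $r$, so the other $n-1$ are
at least $e^{-Q(k)}r$. Hence
\[
J(f_w)\ge J(u)J(f_{k+1})\ge
\Bigl(\min_{\cF}J\Bigr)\,e^{-E(k)-(n-1)Q(k)}\,r^n .
\]
The exponent is $o(k)$. Thus there is a $c>0$, depending only on $\cF$ and
$\epsilon$, with
\begin{equation}\label{last}
J(f_w)\ge c\,\lambda^{k\epsilon/2}\,r^n\ge c\,r^{n+\epsilon/2}.
\end{equation}
This exceeds $r^{n+\epsilon}$ when $r$ is small.
\end{proof}

\section{The Dimension Estimate}

The next lemma concerns a single finite system and assumes no conformality.
It can therefore be applied to perturbations of $\cF$.

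\begin{lem}\label{count}
Let $\cH=\{h_1,\dots,h_N\}$ be a system of $N$ maps with $L(h_i)\le r<1$, and
define $s$ by $N=r^{-s}$.\\
i) $d_c(\cH)\le s$.\\
ii) If $\cH\in\bO$ and $J(h_i)\ge r^{n+\epsilon}$ for all $i$, where
$\epsilon\ge0$, then $\Hdim(\cH)\ge s-\epsilon$.
\end{lem}

\begin{proof}
The $r^{-ks}$ sets $h_w(\bar I)$ with $w$ of length $k$ cover $\Lambda(\cH)$,
and each lies in a closed ball of radius $r^k$. Taking
$r^k\le\delta<r^{k-1}$, we get
$\nu_{\Lambda(\cH)}(\delta)\le(r\delta)^{-s}$. This proves i).

For ii) we may assume that $t=s-\epsilon>0$. Suppose that exactly $M$ of these
sets meet a closed ball $B(x,r^k)$. Then they lie in $B(x,3r^k)$. The
corresponding sets $h_w(V)$ are disjoint by (c), so (\ref{rules}) gives
\[
M\,r^{k(n+\epsilon)}\vol V\le(3r^k)^n\vol I .
\]
That is, $M\le Cr^{-k\epsilon}$ with $C=3^n\vol I/\vol V$.

Choose $i_1,i_2,\dots$ independently and uniformly in $\{1,\dots,N\}$, and let
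$m$ be the distribution of the single point of
$\bigcap_k h_{i_1}\cdots h_{i_k}(\bar I)$. This is a probability measure on
$\Lambda(\cH)$, and for all $k\ge0$
\[
m(B(x,r^k))\le MN^{-k}\le Cr^{kt}.
\]
Consequently $m(B(x,\delta))\le C(\delta/r)^t$ for $0\le\delta\le1$. A set $U$
lies in a closed ball of radius $|U|$. So every countable cover of
$\Lambda(\cH)$ by sets of diameter at most $1$ has $\sum|U_j|^t\ge r^t/C$, and
$\Hdim(\cH)\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $d<d_c(\cF)$ and $\epsilon>0$, and write $\Lambda=\Lambda(\cF)$. There are
arbitrarily small $r$ with $\nu_\Lambda(4r)\ge r^{-d}$. Fix one to which
Lemma~\ref{distortion} applies. Take a maximal set of points
$x_1,\dots,x_N\in\Lambda$ at mutual distances at least $4r$. The balls
$B(x_i,4r)$ cover $\Lambda$, so $N\ge r^{-d}$. By (b) there are maps
$h_i=f_{w_i}$, with $w_i\in W_r$, such that $x_i\in h_i(\bar I)$. Since
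$|h_i(\bar I)|<2r$, we have
\begin{equation}\label{open}
L(h_i)<r,\quad J(h_i)>r^{n+\epsilon},\quad
h_i(\bar I)\cap h_j(\bar I)=\emptyset\ \ (i\ne j).
\end{equation}

These are finitely many open conditions on the finitely many maps that occur
in $w_1,\dots,w_N$. If $\cG$ is close enough to $\cF$, we can therefore replace
each of those maps by a nearby member of $\cG$ and keep (\ref{open}). The $N$
resulting compositions form a system $\cH$ which satisfies the open set
condition with $V=I$. (Members of $\cD$ map $I$ into $I$, by the inverse
function theorem.) By (a) and Lemma~\ref{count} ii),
\[
\Hdim(\cG)\ge\Hdim(\cH)\ge d-\epsilon .
\]
As $d<d_c(\cF)$ and $\epsilon>0$ were arbitrary, this proves i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Fix an $r$ to which Lemma~\ref{distortion} applies. Now $\cF$ is finite, so
$W_r$ is finite; write $\#W_r=r^{-s}$. By (c) the maps $f_w$, $w\in W_r$, are
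distinct and satisfy the open set condition. So (a) and
Lemma~\ref{count} ii) give $\Hdim(\cF)\ge s-\epsilon$.

If $\cG$ is close enough to $\cF$, we can assign to each member of $\cF$ a
nearby member of $\cG$, and this assignment is injective. Since
$\#\cG\le\#\cF$, it is a bijection. Let $g_w$ be the composition that
corresponds to $f_w$. For $\cG$ close enough, the finitely many inequalities
$L(g_w)<r$, $w\in W_r$, hold. By (b) applied to $\cG$, the invariant set of
$\{g_w:w\in W_r\}$ is $\Lambda(\cG)$. This system has at most $r^{-s}$ maps,
so Lemma~\ref{count} i) gives
\[
d_c(\cG)\le s\le\Hdim(\cF)+\epsilon .\qedhere
\]
\end{proof}

\rmk Among systems that satisfy the open set condition with one fixed $V$, the
inequality $\#\cG\le\#\cF$ is automatic near $\cF$. Take a closed ball
$B\subset V$ with center $x_0$. If $g$ is close to $f\in\cF$, the minimum of
$|g(x)-f(x_0)|^2$ over $B$ is attained in the interior. It is zero because $Dg$
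is invertible. Thus $f(x_0)\in g(V)$, and at most one member of $\cG$ is close
to $f$.

\rmk Semi-conformality was used only in (\ref{last}). For an arbitrary system
put
\[
\epsilon_0=\frac{n-1}{\ln(1/\lambda)}\,\limsup_{k\to\infty}\frac{Q(k)}k .
\]
If $\epsilon>\epsilon_0$, then (\ref{last}) holds with $\epsilon/2$ replaced by
any number strictly between $\epsilon_0$ and $\epsilon$. So
Lemma~\ref{distortion}, and with it both parts of Theorem~\ref{main}, remain
true without semi-conformality for every $\epsilon>\epsilon_0$. In particular
$d_c(\cF)-\Hdim(\cF)\le\epsilon_0$, and the dimension cannot jump down at $\cF$
by more than $\epsilon_0$.

\end{document}
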